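\documentclass[12pt,centertags,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddc}{{dd^c}}
\newcommand{\dc}{{d^c}}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\capa}{{\rm cap}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}

\title[The structure of the complex Sobolev space]{The structure of the complex Sobolev space and coupled Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact K\"ahler manifold $(X,\omega)$ of dimension $n$, we show that the square of every function in the complex Sobolev space $W^*(X)$ is a difference of two quasi-plurisubharmonic functions, up to a factor as close to $1$ as we wish. The function itself is a uniform limit of such differences. The constants in both statements depend only on $n$ and are optimal. In particular, $f^2\leq -v$ for some quasi-plurisubharmonic function $v$, which is the endpoint case, on compact manifolds, of a theorem of Vigny and Vu. We also characterize the measures $\mu$ for which $W^*(X)$ embeds in $L^{2p}(\mu)$ with $p\geq n$, and those which satisfy a Moser-Trudinger inequality. Finally, we obtain optimal lower bounds for the volume of balls of K\"ahler metrics.
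\end{abstract}

\maketitle

\section{Introduction} \label{s:intro}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$, scaled so that $\omega^n$ is a probability measure. We use the convention $\ddc={i\over\pi}\partial\overline\partial$ and write $\omega_u:=\omega+\ddc u$. A quasi-plurisubharmonic (quasi-psh) function $u$ is {\it $\omega$-psh} when $\omega_u\geq0$. These functions form the set $\PSH(X,\omega)$, and those with maximum $0$ form the set $\PSH_0(X,\omega)$. The mass of a closed positive $(1,1)$-current $T$ is $\|T\|:=\langle T,\omega^{n-1}\rangle$.

Dinh and Sibony introduced two spaces of test functions adapted to the complex structure of $X$. The first one consists of the differences of quasi-psh functions, called {\it dsh functions} \cite{DS1}. The second one is {\it the complex Sobolev space} $W^*(X)$ \cite{DS}. A real function $f\in W^{1,2}(X)$ belongs to it when there is a closed positive $(1,1)$-current $T$ with
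\begin{equation} \label{e:W}
df\wedge \dc f\leq T.
\end{equation}
Its norm $\|f\|_*$ is the sum of $\|f\|_{L^1}$ and the least possible value of $\|T\|^{1/2}$, see Vigny \cite{Vig}. Geometrically, \eqref{e:W} says that $f$ is Lipschitz for the possibly singular K\"ahler metric $T$. This space was created for complex dynamics and is now also a tool in K\"ahler geometry \cite{Vu}.

Several results indicate that the two spaces are related. Dinh, Ko\l odziej and Nguyen \cite{DKN} proved that a probability measure has a H\"older continuous Monge-Amp\`ere potential exactly when it is H\"older continuous on $W^*(X)$, and the same criterion holds with dsh functions \cite{DN}. Such measures satisfy a Moser-Trudinger inequality, by Dinh, Marinescu and Vu \cite{DMV}. The capacity attached to $W^*$ has been compared with those of pluripotential theory in \cite{Vig,DKN,Ng,ND}. The result closest to ours is due to Vigny and Vu \cite{VV}: if $f$ is in $W^*$ and $1\leq\gamma<2$, then locally $|f|^\gamma\leq -v$ for some psh function $v$. Their method does not reach the critical exponent $\gamma=2$.

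Our purpose is to determine the relation between the two spaces. The difficulty is that \eqref{e:W} carries no information on $\ddc f$. The main result of the paper is the following.

\begin{theorem} \label{t:main}
Let $f\in W^*(X)$ and let $T$ be as in \eqref{e:W}. Let $0<a<b$ be numbers such that
$${1\over a}-{1\over b}\geq n\|T\|.$$
Then there are $\omega$-psh functions $u$ and $v$ on $X$ such that
$$af^2\leq u-v\leq bf^2 \quad\text{almost everywhere}.$$
\end{theorem}

There is an additive version, in which the error is uniform even when $f$ is unbounded.

\begin{theorem} \label{t:approx}
Let $f$ and $T$ be as above. For every $\lambda>0$, there are $\omega$-psh functions $u$ and $v$ on $X$ such that
$$\big\|f-\lambda(u-v)\big\|_{L^\infty}\leq {n\|T\|\over 8\lambda}\cdot$$
In every dimension $n$, there is a manifold $(X,\omega)$ for which both this statement and Theorem \ref{t:main} become false if the factor $n$ is replaced by a smaller number.
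\end{theorem}

For bounded functions, this rate of approximation characterizes $W^*(X)$ up to a logarithmic factor, see Remark \ref{r:converse}. Observe that only the dimension of $X$ enters the two theorems. For example, if $A\subset X$ is closed and non-empty, there is a function between $\dist(\cdot,A)^2$ and $2\,\dist(\cdot,A)^2$ which is the difference of two $c_n\omega$-psh functions, where $c_n$ depends only on $n$. In flat space, approximations of this kind come from the Lasry-Lions regularization \cite{LL}. Here we need no bound on the curvature.

Theorem \ref{t:main} gives the critical case of the Vigny-Vu theorem on compact manifolds.

\begin{corollary} \label{c:domination}
For every $\varepsilon>0$ there is a constant $c=c(X,\omega,\varepsilon)$ with the following property. If $\|f\|_*\leq1$, then $f^2\leq -(n+\varepsilon)v+c$ almost everywhere for some $v\in\PSH_0(X,\omega)$.
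\end{corollary}

We stress that our proof uses cohomology. We make no claim about the exponent $2$ for the local space $W^*(\Omega)$ of a domain in $\C^n$, which is the setting of \cite{VV}.

Next, we consider measures as functionals on $W^*(X)$, in the spirit of \cite{DKN,DMV}. Vigny's {\it functional capacity} of an open set $U\subset X$ is
$$C(U):=\inf\big\{\|f\|_*^2:\ f\in W^*(X),\ f\geq 0,\ f\geq1 \text{ a.e. on } U\big\}.$$
For a finite positive measure $\mu$, let $\alpha(\mu)$ be the supremum of the numbers $\alpha\geq0$ such that $\int e^{-\alpha u}d\mu$ is bounded on $\PSH_0(X,\omega)$. Thus $\alpha(\omega^n)$ is Tian's invariant, and $\alpha(\mu)>0$ means that $\mu$ is moderate \cite{DNS}. Let $\beta(\mu)$ be the supremum of the numbers $\beta\geq0$ such that $\int e^{\beta f^2}d\mu$ is bounded on the set of smooth functions with $\|f\|_*\leq1$.

\begin{theorem} \label{t:trace}
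Every finite positive measure $\mu$ on $X$ satisfies
\begin{equation} \label{e:MT}
\alpha(\mu)/n\leq\beta(\mu)\leq\alpha(\mu).
\end{equation}
Moreover, for $p\geq n$ the following properties are equivalent, each for some constant $A$.
\begin{itemize}
\item[(t1)] $\|f\|_{L^{2p}(\mu)}\leq A\|f\|_*$ for every smooth function $f$;
\item[(t2)] $\mu(U)\leq A\, C(U)^p$ for every open set $U$;
\item[(t3)] $\mu\{u<-t\}\leq At^{-p}$ for every $u\in\PSH_0(X,\omega)$ and $t>0$.
\end{itemize}
For every $X$ and every $0<p<n$, some measure satisfies (t2) and (t3) but not (t1).
\end{theorem}

In dimension one, the equivalence of (t1) and (t2) is the trace theorem of Maz'ya \cite{Ma}. The estimates behind Theorem \ref{t:trace} also apply to distance functions and give our last result.

\begin{theorem} \label{t:volume}
Let $\omega'$ be a K\"ahler form cohomologous to $\omega$ and put $\mu:=\omega'^n$. Let $B(x,r)$ be a ball of radius $0<r\leq 1$ for the metric $\omega'$.
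\begin{itemize}
\item[(a)] If $\mu$ satisfies (t3) with $p>n$, then $\mu(B(x,r))\geq c\, r^{2np/(p-n)}$.
\item[(b)] If $\mu\{u<-t\}\leq Ae^{-\alpha t}$ for some $\alpha>0$ and all $u\in\PSH_0(X,\omega)$, $t>0$, then
$$\mu(B(x,r))\geq c\, r^{2n}(1+|\log r|)^{-n}.$$
\end{itemize}
The constant $c>0$ depends only on $X,\omega,A$ and on $p$ or $\alpha$. Both lower bounds are optimal up to the value of $c$, the second one even for metrics bounded by a fixed multiple of $\omega$.
\end{theorem}

The hypothesis of (a) holds uniformly when the density $\omega'^n/\omega^n$ is bounded in $L(\log L)^p$, and that of (b) when it is bounded in $L^q$ with $q>1$. Non-collapsing estimates without curvature assumptions were discovered by Guo, Phong, Song and Sturm \cite{GPSS}. They were extended by Vu \cite{Vu}, who brought $W^*$ into this question, and by Guedj and T\^o \cite{GT}, who obtained every exponent larger than $2n$ for $L^q$ densities. These works also allow the K\"ahler class to degenerate. To our knowledge, the optimal bounds above are new.

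Let us describe the proof of Theorem \ref{t:main}. One should think of $(u,v)$ as the solution of a double obstacle problem, with $\omega_v^n$ carried by $\{u-v=af^2\}$ and $\omega_u^n$ carried by $\{u-v=bf^2\}$. The integral of $f^2/(u-v)$ against $\omega_v^n-\omega_u^n$ would then equal $1/a-1/b$. On the other hand, a Monge-Amp\`ere version of Picone's classical identity bounds this integral by $n\|T\|$. So the obstacles cannot carry all the mass when they are far enough apart. We turn this into a proof by solving a penalized system of two Monge-Amp\`ere equations. For a single obstacle, this kind of penalization is due to Berman \cite{Be}.

Section \ref{s:known} collects the known results that we need and proves the Picone inequality. Theorems \ref{t:main} and \ref{t:approx} and Corollary \ref{c:domination} are proved in Section \ref{s:proof}. Section \ref{s:measure} contains a strong capacitary inequality and the proof of Theorem \ref{t:trace}. There we also find the optimal exponent in a criterion of \cite{DKN} for continuous Monge-Amp\`ere potentials. Theorem \ref{t:volume} is proved in Section \ref{s:volume}.

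\section{Known results and a Picone inequality} \label{s:known}

We refer to \cite{GZ17} for the following standard facts. The set $\PSH_0(X,\omega)$ is compact in $L^1(X)$. In particular, an $L^1$-bounded sequence of $\omega$-psh functions has a subsequence converging in $L^1$ to an $\omega$-psh function. Every $\omega$-psh function is a decreasing limit of smooth ones. The value of a quasi-psh function at a point is the limit of its averages on small coordinate balls. Hence an inequality $u\leq v+h$, with $u,v$ quasi-psh and $h$ continuous, holds everywhere on an open set as soon as it holds almost everywhere on that set. By \cite{Ti}, there are positive constants $c_0$ and $\alpha_0$ such that
\begin{equation} \label{e:Tian}
\omega^n\{u<-t\}\leq c_0e^{-\alpha_0t} \quad\text{for } u\in\PSH_0(X,\omega) \text{ and } t>0.
\end{equation}
The notation $\lesssim$ means an inequality up to a positive multiplicative constant, and $\asymp$ means that both $\lesssim$ and $\gtrsim$ hold.

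The next lemma contains what we use about Monge-Amp\`ere equations in the proof of Theorem \ref{t:main}.

\begin{lemma} \label{l:MA}
{\rm (a)} For $h\in L^\infty(X)$ and $k>0$, there is a unique continuous $\omega$-psh function $u=P_k(h)$ such that $\omega_u^n=e^{k(u-h)}\omega^n$. Moreover,
$$\|P_k(h)-P_k(h')\|_{L^\infty}\leq\|h-h'\|_{L^\infty}.$$

{\rm (b)} Let $u$ be a continuous $\omega$-psh function with $\omega_u^n=G\omega^n$ and $G\in L^\infty(X)$. Then $u$ is the uniform limit of smooth $\omega$-psh functions $u_j$ such that $\omega_{u_j}^n/\omega^n\to G$ in $L^1(X)$.
\end{lemma}

\proof
(a) For the existence of a continuous solution, see \cite{ko98} and \cite[Theorem 4.1]{EGZ}. Let $u,u'$ be solutions associated with $h\leq h'$, and put $D:=\{u'<u\}$. The comparison principle gives $\omega_u^n(D)\leq\omega_{u'}^n(D)$, while the density of $\omega_u^n$ is strictly larger than that of $\omega_{u'}^n$ on $D$. So the open set $D$ is empty. Thus $P_k$ is well defined and increasing. Since it commutes with the addition of constants, the estimate follows.

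(b) Choose smooth, positive and uniformly bounded probability densities $G_j$ converging to $G$ in $L^1$. By Yau's theorem \cite{Yau}, there are smooth $\omega$-psh functions $u_j$ with $\omega_{u_j}^n=G_j\omega^n$ and $\max u_j=\max u$. They converge uniformly to $u$ by Ko\l odziej's stability theorem \cite{ko03}.
\endproof

The following way of producing elements of $W^*(X)$ goes back to \cite{DS}.

\begin{lemma} \label{l:test}
Let $u,v$ be $\omega$-psh and let $\chi$ be a smooth function on $\R$ whose derivative has compact support. Then $f:=\chi(u-v)$ belongs to $W^*(X)$ and satisfies \eqref{e:W} with $\|T\|=\int_\R\chi'^2$.
\end{lemma}

\proof
We can assume that $\int\chi'^2=1$. Choose $\kappa$ with $\kappa'(t)=\int_{-\infty}^t\chi'^2$, so that $0\leq\kappa'\leq1$. When $u$ and $v$ are smooth, it is enough to take
$$T:=\omega+\ddc\big(v+\kappa(u-v)\big)=(1-\kappa')\omega_v+\kappa'\omega_u+df\wedge\dc f.$$
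In general, approximate $u$ and $v$ by decreasing sequences of smooth $\omega$-psh functions. The corresponding functions $f_j$ converge to $f$ weakly in $W^{1,2}$, and a subsequence of the currents $T_j$ converges. The inequality \eqref{e:W} passes to the limit because $f\mapsto\int df\wedge\dc f\wedge\Phi$ is weakly lower semi-continuous for every smooth positive $(n-1,n-1)$-form $\Phi$.
\endproof

Let $S$ be a smooth positive $(n-1,n-1)$-form. The expression $df\wedge\dc g\wedge S$ is symmetric and non-negative as a bilinear form in $(df,dg)$. So at a point where $w>0$, we have Picone's identity with $y:=f/w$:
\begin{equation} \label{e:Picone}
d\Big({f^2\over w}\Big)\wedge\dc w\wedge S=df\wedge\dc f\wedge S-(df-y\,dw)\wedge(\dc f-y\,\dc w)\wedge S\leq df\wedge\dc f\wedge S.
\end{equation}
Here is its consequence for Monge-Amp\`ere measures.

\begin{proposition} \label{p:Picone}
Let $f$ and $T$ satisfy \eqref{e:W}, with $\eta\leq f\leq1/\eta$ for some $\eta>0$. Let $u,v$ be continuous $\omega$-psh functions such that $\omega_u^n$ and $\omega_v^n$ have bounded densities. Then for every $a>0$,
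$$\int_X Q\,(\omega_v^n-\omega_u^n)\leq n\|T\|, \quad\text{where}\quad Q:={f^2\over\max(u-v,af^2)}\cdot$$
\end{proposition}

\proof
If $u_j\to u$ and $v_j\to v$ uniformly, the corresponding functions $Q_j$ converge to $Q$ in $L^\infty$. So by Lemma \ref{l:MA}(b), we can assume that $u$ and $v$ are smooth. Put
$$w:=u-v\quad\text{and}\quad S:=\sum_{j=0}^{n-1}\omega_u^j\wedge\omega_v^{n-1-j}.$$
The form $S$ is smooth, closed, positive and cohomologous to $n\omega^{n-1}$, and $\omega_v^n-\omega_u^n=-\ddc w\wedge S$.

The function $Q$ is a Lipschitz function of $(f,w)$, so it is in $W^{1,2}(X)$. It is constant on $\{w\leq af^2\}$, hence $dQ=0$ almost everywhere on this set. Almost everywhere on the complement, we have $dQ=2y\,df-y^2dw$ and \eqref{e:Picone} applies. By Stokes' theorem,
$$\int_XQ\,(\omega_v^n-\omega_u^n)=\int_XdQ\wedge\dc w\wedge S\leq\int_Xdf\wedge\dc f\wedge S\leq\langle T,S\rangle=n\|T\|.$$
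This proves the proposition.
\endproof

\section{Proof of the main results and some remarks} \label{s:proof}

We will repeatedly use the following consequence of compactness.

\begin{lemma} \label{l:closed}
Let $w_j$ be an $L^1$-bounded sequence of differences of two $\omega$-psh functions. Then a subsequence converges, in $L^1$ and almost everywhere, to a difference of two $\omega$-psh functions.
\end{lemma}

\proof
Write $w_j=u_j-v_j$. After adding the same constant to $u_j$ and $v_j$, we have $v_j\in\PSH_0(X,\omega)$. Then both sequences are bounded in $L^1$.
\endproof

\proof[Proof of Theorem \ref{t:main}]
The functions $f_\eta:=\min(\max(|f|,\eta),1/\eta)$ satisfy \eqref{e:W} with the same current $T$, and $f_\eta^2\to f^2$ in $L^1$ as $\eta\to0$. By Lemma \ref{l:closed}, we can therefore assume that $\eta\leq f\leq1/\eta$. By the same lemma, we can decrease $a$ slightly and assume that $1/a-1/b>n\|T\|$. Fix $a'$ and $b'$ with
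\begin{equation} \label{e:gap}
a<a'<b'<b \quad\text{and}\quad {1\over a'}-{1\over b'}>n\|T\|.
\end{equation}

Let $k\geq 2$ be an integer. By Lemma \ref{l:MA}(a), the map
$$v\mapsto P_k\Big(P_k\big((1-1/k)v+bf^2\big)-af^2\Big)$$
is a contraction of ratio $1-1/k$ on the Banach space of continuous functions on $X$. Let $v_k$ be its fixed point. Put $u_k:=P_k\big((1-1/k)v_k+bf^2\big)$ and $w_k:=u_k-v_k$. Then $v_k=P_k(u_k-af^2)$. So $u_k$ and $v_k$ are continuous $\omega$-psh functions which solve the system
\begin{equation} \label{e:system}
\omega_{u_k}^n=e^{k(w_k-bf^2)+v_k}\,\omega^n, \qquad \omega_{v_k}^n=e^{k(af^2-w_k)}\,\omega^n.
\end{equation}
Both measures are probability measures with bounded densities.

\smallskip\noindent
{\bf Claim.} We have $\max_Xv_k>0$ for all large $k$.

\smallskip
Suppose that $v_k\leq0$ on $X$, and put $Q:=f^2/\max(w_k,af^2)$. Note that $0<Q\leq1/a$. On the set $\{w_k>a'f^2\}$, the density of $\omega_{v_k}^n$ is at most $e^{-k(a'-a)\eta^2}$. Outside this set, we have $Q\geq1/a'$. Hence
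$$\int_XQ\,\omega_{v_k}^n\geq{1\over a'}\big(1-e^{-k(a'-a)\eta^2}\big).$$
On the set $\{w_k<b'f^2\}$, the density of $\omega_{u_k}^n$ is at most $e^{-k(b-b')\eta^2}$, because $v_k\leq0$. Outside this set, we have $Q\leq1/b'$. Hence
$$\int_XQ\,\omega_{u_k}^n\leq{1\over b'}+{1\over a}e^{-k(b-b')\eta^2}.$$
For large $k$, these two estimates and \eqref{e:gap} contradict Proposition \ref{p:Picone}. The claim follows.

\smallskip
Write $t^+:=\max(t,0)$. Since $t^+\leq e^t$, integrating the equations \eqref{e:system} gives
$$\int_X\Big(w_k-bf^2+{v_k\over k}\Big)^+\omega^n\leq{1\over k} \quad\text{and}\quad \int_X(af^2-w_k)^+\omega^n\leq{1\over k}\cdot$$
By the claim, $v_k$ is larger than $v_k-\max v_k\in\PSH_0(X,\omega)$. So $\int(-v_k)^+\omega^n$ is bounded, and the first inequality yields $\int(w_k-bf^2)^+\omega^n=O(1/k)$. It follows that $w_k$ is bounded in $L^1$ and that every $L^1$ limit value $w$ of this sequence satisfies $af^2\leq w\leq bf^2$ almost everywhere. We conclude by Lemma \ref{l:closed}.
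\endproof

\proof[Proof of Theorem \ref{t:approx}]
By truncation and Lemma \ref{l:closed}, we can assume that $f$ is bounded. If $T=0$, then $f$ is constant and there is nothing to prove. Otherwise, put $\sigma:=n\|T\|/2$. For a large constant $K$, apply Theorem \ref{t:main} to $f+K$ with $1/a=2K\lambda+\sigma$ and $1/b=2K\lambda-\sigma$. Uniformly on $X$, we have
$${\lambda(f+K)^2\over2K\lambda\pm\sigma}={K\over2}+f\mp{\sigma\over4\lambda}+O(1/K).$$
After subtracting $K/(2\lambda)$ from $u$, we get $|f-\lambda(u-v)|\leq\sigma/(4\lambda)+O(1/K)$. It remains to let $K\to\infty$ and use Lemma \ref{l:closed}.

This deduction works with any positive factor in place of $n$. So it is enough to check optimality for Theorem \ref{t:approx}. Take $X=\P^1\times\P^{n-1}$ with a product K\"ahler form $\omega=\omega_1+\omega_2$ such that $\int_{\P^1}\omega_1=1$ and $n\int\omega_2^{n-1}=1$. Let $z$ be the affine coordinate of $\P^1$ and $f:=\min(\log^+|z|,1)$. The current $T:=df\wedge\dc f$ is the pull-back of a probability measure on $\P^1$. So it is closed and $\|T\|=1/n$.

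Suppose that $|f-\lambda(u-v)|\leq r$ almost everywhere. Restrict $u$ and $v$ to a generic curve $\P^1\times\{y\}$, and let $m(s)$ be the mean value of $u-v$ on the circle $\{|z|=e^s\}$. By Jensen's formula, $m$ is locally Lipschitz and $m'(s)$ is the mass of $\omega_u-\omega_v$ on the disc $\{|z|<e^s\}$ for almost every $s$. This mass is at most $1$. Hence
$$1-2r\leq\lambda\big(m(1)-m(0)\big)\leq\lambda.$$
For $\lambda=1/2$, we obtain $r\geq1/4=n\|T\|/(8\lambda)$.
\endproof

\proof[Proof of Corollary \ref{c:domination}]
Apply Theorem \ref{t:main} with $a=1/(n+\varepsilon)$ and $b=1/\varepsilon$, and normalize the pair $(u,v)$ by $\max v=0$. Then $u\leq bf^2$ almost everywhere. By the Poincar\'e inequality, $\|f\|_{L^2}$ is bounded by a constant. So $\int u\,\omega^n$ is bounded from above, and so is $\max u$ by the compactness of $\PSH_0(X,\omega)$. Finally, $af^2\leq -v+\max u$.
\endproof

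\begin{remark} \rm \label{r:converse}
By Lemma \ref{l:test}, a function $g=\lambda(u-v)$ with $u,v\in\PSH(X,\omega)$ and $|g|\leq r$ satisfies $\|g\|_*\leq r+\sqrt{3\lambda r}$. Now let $f$ be a bounded function. Suppose that for each $\lambda=2^j$, $j\geq1$, there is a function $g_j=\lambda(u_j-v_j)$ with $\|f-g_j\|_{L^\infty}\lesssim\lambda^{-1}(\log\lambda)^{-3}$. Then $\|g_{j+1}-g_j\|_*\lesssim j^{-3/2}$, and so $f$ belongs to the Banach space $W^*(X)$. This is the converse of Theorem \ref{t:approx} announced in the Introduction.
\end{remark}

\begin{remark} \rm
Let $g_j$ be the approximations given by Theorem \ref{t:approx} for $\lambda=j$. They are defined outside a common pluripolar set $E$. The estimates for $|g_i-g_j|$ hold almost everywhere, hence at every point of $X\setminus E$. So $f$ has a representative which is a uniform limit of dsh functions on $X\setminus E$. A point where a psh function is finite is a Lebesgue point of that function. We thus recover, on compact manifolds, the quasi-continuity of $f$ \cite{Vig} and the fact that its non-Lebesgue points form a pluripolar set \cite{VV}.
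\end{remark}

\begin{remark} \rm
Theorem \ref{t:approx} also explains why the criteria of \cite{DKN} and \cite{DN} agree. Let $\mu$ be a probability measure which is H\"older continuous with exponent $0<\gamma\leq1$ on $L^1$-bounded subsets of $\PSH(X,\omega)$. Let $f$ be smooth with $\|f\|_*\leq1$, let $\lambda\geq1$ and put $r:=n/(8\lambda)$. Apply Theorem \ref{t:approx} to $|f|$, with $\max v=0$, and set $u':=\max(u-r/\lambda,v)$. Then $(|f|-2r)^+\leq\lambda(u'-v)\leq|f|$ wherever $v$ is finite, hence $\mu$-almost everywhere. So
$$\mu(|f|)\lesssim\lambda^{-1}+\lambda^{1-\gamma}\|f\|_{L^1}^\gamma.$$
Optimizing in $\lambda$ shows that $\mu$ is $W^*(X)$-H\"older continuous with exponent $\gamma/(2-\gamma)$.
\end{remark}

\section{Capacities and integrability with respect to a measure} \label{s:measure}

For a non-empty set $E\subset X$, define
$$M(E):=\sup\big\{-\sup\nolimits_Eu:\ u\in\PSH_0(X,\omega)\big\}.$$
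This is the supremum on $X$ of the global extremal function $V_E$ of $E$. The following lemma gathers known results.

\begin{lemma} \label{l:extremal}
{\rm (a)} If $U$ is open and non-empty, then $V=V_U$ is $\omega$-psh, $0\leq V\leq M(U)<\infty$, and the probability measure $\omega_V^n$ is supported by $\overline U$.

{\rm (b)} If a probability measure $\mu$ satisfies (t3) with $p>n$, then $\mu=\omega_\varphi^n$ for a continuous $\omega$-psh function $\varphi$, unique up to a constant. The oscillation of $\varphi$ is bounded in terms of $X,\omega,p$ and $A$.
\end{lemma}

\proof
For (a), see \cite{GZ05}. For a compact set $K$, property (t3) and the Alexander-Taylor inequality of \cite{GZ05} give
$$\mu(K)\lesssim\max(1,M(K))^{-p}\leq\capa_\omega(K)^{p/n},$$
where $\capa_\omega$ is the Bedford-Taylor capacity. As $p/n>1$, (b) is Ko\l odziej's theorem, see \cite{ko98,ko03} and \cite[Theorem 2.1]{EGZ}.
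\endproof

For $t\geq1$, fix a smooth function $\chi_t$ with $-1\leq\chi_t'\leq0$, equal to $0$ on $[0,\infty)$ and to $t$ on $(-\infty,-t-1]$. Then $\int\chi_t'^2\leq t$ and $0\leq\chi_t(s)\leq|s|$. By Lemma \ref{l:test}, for every $\omega$-psh function $u$, the function $f_{u,t}:=\chi_t(u)/\sqrt t$ satisfies
\begin{equation} \label{e:test}
f_{u,t}=\sqrt t \ \text{ on } \{u\leq-t-1\} \qquad\text{and}\qquad \|f_{u,t}\|_*\leq1+\|u\|_{L^1}/\sqrt t.
\end{equation}

The comparison of $C$ with $M$ is the subject of \cite{ND}, and the upper bound below is contained in \cite[Section 5]{DKN}. We give the short proof of the form that we need.

\begin{lemma} \label{l:cap}
We have $C(U)\asymp(1+M(U))^{-1}$ for all non-empty open sets $U\subset X$.
\end{lemma}

\proof
We always have $C(U)\leq1$. If $M(U)\geq3$, put $t:=M(U)-2$ and choose $u\in\PSH_0(X,\omega)$ with $u\leq-t-1$ on $U$. The function $f_{u,t}/\sqrt t$ shows that $C(U)\lesssim1/t$.

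Conversely, let $f\geq1$ almost everywhere on $U$. Corollary \ref{c:domination}, applied to $f/\|f\|_*$, gives $v\in\PSH_0(X,\omega)$ with $\|f\|_*^{-2}\leq-(n+1)v+c$ on $U$. Hence $\|f\|_*^{-2}\leq(n+1)M(U)+c$.
\endproof

We next prove inequalities of Chern-Levine-Nirenberg type which involve only the first derivatives of the cut-off function. Related estimates are used in \cite{DMV,VV}.

\begin{lemma} \label{l:CLN}
Let $V$ be $\omega$-psh with $0\leq V\leq M$ and let $g$ be a smooth function. Let $S$ be a product of $n-1$ factors, each of which is $\omega_V$ or a smooth closed positive $(1,1)$-form. Then
\begin{align}
\Big|\int_Xg\,(\omega_V-\omega)\wedge S\Big|^2&\leq M\Big(\int_X\omega\wedge S\Big)\Big(\int_Xdg\wedge\dc g\wedge S\Big), \label{e:flux}\\
\int_Xg^2\omega_V\wedge S&\leq2\int_Xg^2\omega\wedge S+2M\int_Xdg\wedge\dc g\wedge S. \label{e:CLN}
\end{align}
\end{lemma}

\proof
Let $V_j$ be smooth $\omega$-psh functions decreasing to $V$. Then $\max V_j\to\max V$, and all the integrals converge by \cite{BT}. So we can assume that $V$ is smooth and $M>0$. We have
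$$\int_X dV\wedge\dc V\wedge S=\int_X V(\omega-\omega_V)\wedge S\leq M\int_X\omega\wedge S.$$
So \eqref{e:flux} follows from Stokes' theorem and the Cauchy-Schwarz inequality. Next, \eqref{e:Picone} with $w:=2M-V$ gives
$$\int_X{g^2\over w}(\omega_V-\omega)\wedge S=\int_Xd\Big({g^2\over w}\Big)\wedge\dc w\wedge S\leq\int_Xdg\wedge\dc g\wedge S.$$
Since $M\leq w\leq2M$, we obtain \eqref{e:CLN}.
\endproof

The following result reduces to Maz'ya's strong capacitary inequality when $n=1$.

\begin{proposition} \label{p:strong}
Every smooth function $f$ on $X$ satisfies
$$\int_0^\infty C\big(\{|f|>t\}\big)^n\,t^{2n-1}dt\lesssim\|f\|_*^{2n}.$$
\end{proposition}

\proof
Assume that $\|f\|_*\leq1$ and choose $T$ as in \eqref{e:W} with $\|T\|\leq1$. The Lelong numbers of $T$ are bounded by a constant depending only on $(X,\omega)$, and the form $df\wedge\dc f$ is continuous. So Demailly's regularization theorem \cite[Main Theorem 1.1]{De} gives a smooth closed form $T'$ in the class of $T$ with $T'\geq df\wedge\dc f-c\,\omega$, where $c=c(X,\omega)$. The K\"ahler form $\Theta:=T'+(c+1)\omega$ satisfies $\Theta\geq\omega+df\wedge\dc f$, and its class lies in a fixed bounded subset of $H^{1,1}(X,\R)$.

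Fix $t\geq1$ such that $U:=\{|f|>3t\}$ is not empty. Put $V:=V_U$, $M:=M(U)$ and
$$A_i:=\big\{(2-i/n)t\leq|f|\leq(3+i/n)t\big\} \quad\text{for } 0\leq i\leq n.$$
Let $0\leq g\leq1$ be a smooth function of $|f|/t$ which vanishes for $|f|\leq2t$ and equals $1$ for $|f|\geq3t$. Then $dg\wedge\dc g\lesssim t^{-2}\Theta$ and this form is supported by $A_0$. We have $\int g\,\omega_V^n=1$ by Lemma \ref{l:extremal}(a), and $\int g\,\omega^n\leq1/2$ because $\|f\|_{L^1}\leq1$. With $S_k:=\omega_V^k\wedge\omega^{n-1-k}$, this gives
$$\sum_{k=0}^{n-1}\int_Xg\,(\omega_V-\omega)\wedge S_k\geq{1\over2}\cdot$$
By \eqref{e:flux}, we deduce that $M>0$ and that for some $k\leq n-1$,
\begin{equation} \label{e:shell}
\delta:=t^2/M\lesssim(\Theta\wedge S_k)(A_0).
\end{equation}
In particular, $\delta\lesssim1$.

Now apply \eqref{e:CLN} to a smooth function of $|f|/t$ with values in $[0,1]$ which equals $1$ on $A_i$ and is supported by $A_{i+1}$. For every product $S$ of $n-1$ factors chosen among $\omega$, $\omega_V$ and $\Theta$, we get
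$$(\omega_V\wedge S)(A_i)\lesssim(1+\delta^{-1})\,(\Theta\wedge S)(A_{i+1})\lesssim\delta^{-1}(\Theta\wedge S)(A_{i+1}).$$
We use this $k$ times to remove the factors $\omega_V$ from \eqref{e:shell}, and obtain $\delta^{k+1}\lesssim\Theta^n(A_n)$. By Lemma \ref{l:cap},
$$\big(t^2C(\{|f|>3t\})\big)^n\lesssim\delta^n\lesssim\delta^{k+1}\lesssim\Theta^n\{t\leq|f|\leq4t\}.$$
The integral of the last term with respect to $dt/t$ is at most $\log4\cdot\int\Theta^n$, which is bounded. The values $t\leq1$ contribute a bounded amount because $C\leq1$.
\endproof

All our examples are built from the following model.

\begin{lemma} \label{l:model}
For $L\geq2$, consider the smooth strictly psh function on $\C^n$
$$\psi_L(z):={1\over2L}\int_L^{2L}\log\big(|z|^2+e^{-2\sigma}\big)d\sigma.$$
We have $\int_{\C^n}(\ddc\psi_L)^n=1$ and $\ddc\psi_L\leq e^{4L}\ddc|z|^2$. Moreover, there is a smooth function $0\leq g_L\leq\sqrt L/4$, equal to $0$ for $|z|\geq e^{-L}$ and to $\sqrt L/4$ for $|z|\leq e^{-2L}$, such that $dg_L\wedge\dc g_L\leq\ddc\psi_L$.
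\end{lemma}

\proof
The first assertion holds because $\psi_L-\log|z|$ is bounded at infinity. The second one follows from $\ddc\log(|z|^2+\epsilon)\leq\epsilon^{-1}\ddc|z|^2$. Put $s:=\log|z|$ and $\ell(s):=e^{2s}/(1+e^{2s})$. Then $\psi_L$ is a convex increasing function of $s$ with second derivative $(\ell(s+2L)-\ell(s+L))/L$. For $-2L\leq s\leq-L$, this is at least $(\ell(1)-\ell(0))/L\geq1/(4L)$. So $\ddc\psi_L\geq ds\wedge\dc s/(4L)$ in this region. It is enough to take for $g_L$ a decreasing function of $s$ with the prescribed values and with slope at most $1/(2\sqrt L)$ in absolute value.
\endproof

\proof[Proof of Theorem \ref{t:trace}]
When $f$ is smooth, the inequality in Corollary \ref{c:domination} holds everywhere. This gives $\beta(\mu)\geq\alpha(\mu)/n$.

Let $u\in\PSH_0(X,\omega)$ and let $u_j$ be smooth $\omega$-psh functions decreasing to $u$. The sets $\{u_j<-t-1\}$ increase to $\{u<-t-1\}$, and the functions $f_{u_j,t}$ are smooth. If $0<\beta<\beta(\mu)$, we deduce from \eqref{e:test} that
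$$\mu\{u<-t-1\}\lesssim\exp\big(-\beta t(1+c/\sqrt t)^{-2}\big),$$
with constants independent of $u$ and $t\geq1$. Hence $\alpha(\mu)\geq\beta$, and \eqref{e:MT} is proved.

\smallskip\noindent
{\bf (t1) $\Longrightarrow$ (t3) $\Longleftrightarrow$ (t2) for every $p>0$.} The first implication follows from \eqref{e:test} in the same way. Property (t3) is equivalent to the estimate $\mu(U)\lesssim(1+M(U))^{-p}$ for open sets, and so to (t2) by Lemma \ref{l:cap}.

\smallskip\noindent
{\bf (t2) $\Longrightarrow$ (t1) for $p\geq n$.} Let $f$ be smooth with $\|f\|_*\leq1$. The function $|f|/t$ shows that $t^2C(\{|f|>t\})\leq1$. By Proposition \ref{p:strong},
$$\int_X|f|^{2p}d\mu\lesssim\int_0^\infty\big(t^2C(\{|f|>t\})\big)^p{dt\over t}\leq\int_0^\infty\big(t^2C(\{|f|>t\})\big)^n{dt\over t}\lesssim1.$$

\smallskip\noindent
{\bf The case $p<n$.} Put $\rho_j:=\epsilon j^{-1/(2p)}$ for $j\geq1$. Since $\sum\rho_j^{2n}<\infty$, for small $\epsilon>0$ we can place disjoint Euclidean balls $B(x_j,2\rho_j)$ in a compact part of a chart, for instance by packing dyadic cubes in decreasing order of size. Put $L_j:=2^jL_0$, with $L_0\geq1$ so large that $e^{-L_j}\leq\rho_j$ for all $j$. Let $\mu_j$ be the normalized Lebesgue measure on $B(x_j,e^{-2L_j})$, and define $\mu:=\sum L_j^{-p}\mu_j$.

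For $u\in\PSH_0(X,\omega)$, \eqref{e:Tian} gives $\mu_j\{u<-t\}\lesssim\min(1,e^{4nL_j-\alpha_0t})$. Splitting the sum at $L_j=\alpha_0t/(8n)$, we get $\mu\{u<-t\}\lesssim e^{-\alpha_0t/2}+t^{-p}$. So (t3) and (t2) hold.

Let $\xi$ be a smooth function with compact support in $\{|z|<2\}$, equal to $1$ on $\{|z|\leq1\}$. Put
$$\Psi_j(z):=\rho_j^2\,\xi\big((z-x_j)/\rho_j\big)\big(\psi_{L_j}(z-x_j)-\log\rho_j\big).$$
The functions $\psi_{L_j}(\rho_jz)-\log\rho_j$ are bounded in $C^2$ on $\{1\leq|z|\leq2\}$. So $\ddc\Psi_j\geq-c\,\omega$ with $c$ independent of $j$. As the supports are disjoint, the smooth functions $f_N:=\sum_{j\leq N}\rho_jg_{L_j}(z-x_j)$ satisfy
$$df_N\wedge\dc f_N\leq c\,\omega+\sum_{j\leq N}\ddc\Psi_j.$$
The right-hand side has mass $c$, and $\|f_N\|_{L^1}\lesssim\sum\sqrt{L_j}e^{-2nL_j}$. So $\|f_N\|_*$ is bounded. On the other hand, $\int f_N^{2p}d\mu=4^{-2p}\sum_{j\leq N}\rho_j^{2p}$ tends to infinity. Thus (t1) fails.
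\endproof

Following \cite{DKN}, we say that $\mu$ is {\it $(W^*(X),\log^q)$-continuous} if
$$|\mu(f)|\lesssim\big(1+\big|\log\|f\|_{L^1}\big|\big)^{-q}$$
for smooth $f$ with $\|f\|_*\leq1$. It is proved there that such a probability measure has a continuous Monge-Amp\`ere potential when $q>n+1$. We can now give the exact threshold.

\begin{corollary} \label{c:C0}
A probability measure has a continuous Monge-Amp\`ere potential if it satisfies (t1) for some $p>n$, or if it is $(W^*(X),\log^q)$-continuous for some $q>n-1/2$. On every $X$, these statements fail for $p=n$ and for $q=n-1/2$.
\end{corollary}

\proof
The first case follows from Theorem \ref{t:trace} and Lemma \ref{l:extremal}(b). For the second one, let $u$ and $u_j$ be as in the last proof. The functions $f_{u_j+t,t}$ vanish outside $\{u<-t\}$. So their $L^1$ norms are $\lesssim\sqrt te^{-\alpha_0t}$ by \eqref{e:Tian}, and their $W^*$ norms are bounded by Lemma \ref{l:test}. We deduce that $\sqrt t\,\mu\{u<-2t-1\}\lesssim t^{-q}$ for large $t$. This is (t3) with $p=q+1/2>n$, and Lemma \ref{l:extremal}(b) applies again.

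For the limit cases, take a small chart centered at $0$, a cut-off function $\xi$ equal to $1$ near $0$, and $\varphi:=-\epsilon\,\xi\log(-\log|z|)$. For small $\epsilon>0$ this is an unbounded $\omega$-psh function. A direct computation shows that $\mu:=\omega_\varphi^n$ is an absolutely continuous probability measure, whose density is bounded away from $0$ and is $\lesssim|z|^{-2n}|\log|z||^{-n-1}$ near the point $0$. Here ``away from $0$'' refers to the complement of a neighbourhood of this point. In particular, $\mu\{|z|<r\}\lesssim|\log r|^{-n}$. By Dinew's uniqueness theorem for potentials of full Monge-Amp\`ere mass \cite{Di}, $\mu$ has no bounded potential.

For small $r$ and $u\in\PSH_0(X,\omega)$, we have $\mu\{u<-t\}\lesssim|\log r|^{-n}+r^{-2n}e^{-\alpha_0t}$. The choice $r=e^{-\alpha_0t/(4n)}$ gives (t3), hence (t1), with $p=n$. By H\"older's inequality, for smooth $f$ with $\|f\|_*\leq1$,
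$$\mu(|f|)\lesssim r^{-2n}\|f\|_{L^1}+\mu\{|z|<r\}^{1-1/(2n)}\lesssim r^{-2n}\|f\|_{L^1}+|\log r|^{-(n-1/2)}.$$
Taking $r=\|f\|_{L^1}^{1/(4n)}$ when $\|f\|_{L^1}$ is small shows that $\mu$ is $(W^*(X),\log^{n-1/2})$-continuous.
\endproof

\section{Volume of balls for K\"ahler metrics} \label{s:volume}

We begin with an inequality which holds on every compact K\"ahler manifold of volume $1$, with a constant $c_n$ depending only on the dimension.

\begin{proposition} \label{p:tube}
Let $U\subset X$ be a non-empty open set and $U_r$ its open $r$-neighbourhood for the metric $\omega$. Then
$$\omega^n(U_r)\geq\big(2+c_nM(U)/r^2\big)^{-n}.$$
\end{proposition}

\proof
Put $V:=V_U$ and $K_i:=\{\dist(\cdot,U)\leq ir/(2n)\}$ for $0\leq i\leq n$. By smoothing a Lipschitz function of the distance to $U$, we find a smooth function $0\leq g\leq1$, equal to $1$ on $K_i$ and supported by $K_{i+1}$, such that $2\,dg\wedge\dc g\leq c_nr^{-2}\omega$. Then \eqref{e:CLN} gives
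$$(\omega_V^{n-i}\wedge\omega^i)(K_i)\leq\big(2+c_nM(U)/r^2\big)\,(\omega_V^{n-i-1}\wedge\omega^{i+1})(K_{i+1}).$$
Since $\omega_V^n(K_0)=1$ and $K_n\subset U_r$, the result follows.
\endproof

\proof[Proof of Theorem \ref{t:volume}]
Write $\omega'=\omega_\varphi$. The hypothesis of (b) implies (t3) with $p=n+1$. So in both cases, Lemma \ref{l:extremal}(b) bounds the oscillation of $\varphi$. Let $M'$ be the analogue of $M$ for $\omega'$. Since $u$ is $\omega'$-psh exactly when $u+\varphi$ is $\omega$-psh, we have $M'\leq M+\max\varphi-\min\varphi$.

For $0<s\leq1$, put $H(s):=s^{-1/p}$ in case (a) and $H(s):=1+|\log s|$ in case (b). The hypotheses give $M(U)\lesssim H(\mu(U))$, hence $M'(U)\lesssim H(\mu(U))$, for every non-empty open set $U$. Fix $x$ and put $\nu(r):=\mu(B(x,r))$. Proposition \ref{p:tube}, applied to $\omega'$ and $U=B(x,r/2)$, yields
\begin{equation} \label{e:recursion}
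\nu(r)\gtrsim r^{2n}H\big(\nu(r/2)\big)^{-n} \quad\text{for } 0<r\leq1.
\end{equation}

In case (a), put $q:=2np/(p-n)$ and $\kappa:=\inf_{0<r\leq1}\nu(r)r^{-q}$. This number is positive because $\omega'$ is smooth and $q>2n$. Since $2n+qn/p=q$, \eqref{e:recursion} gives $\kappa\gtrsim\kappa^{n/p}$. Hence $\kappa\gtrsim1$.

In case (b), put $\kappa:=\inf_{0<r\leq1}\nu(r)r^{-2n}H(r)^n$. Again $0<\kappa\leq1$. By the definition of $\kappa$, we have $H(\nu(r/2))\lesssim H(r)H(\kappa)$. So \eqref{e:recursion} gives $\kappa H(\kappa)^n\gtrsim1$. Since $sH(s)^n\to0$ as $s\to0$, we conclude that $\kappa\gtrsim1$.

\smallskip\noindent
{\bf Optimality.} Choose a chart in which $\omega=\ddc\rho$ with $\rho\asymp|z|^2$. Replace $\rho$ by a smooth convex increasing function of $\rho$ which is constant near $0$ and equal to $\rho$ outside a small ball $D$. We get a smooth semi-positive form $\theta$, cohomologous to $\omega$, which vanishes near $0$ and equals $\omega$ outside $D$. Let $\xi$ be a cut-off function in the chart, equal to $1$ near $\overline D$, and put
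$$\omega':=\theta+m\,\ddc(\xi\psi_L).$$
On the support of $\xi$, the functions $\psi_L$ are bounded in $C^2$ outside any fixed neighbourhood of $0$. So $\omega'$ is a K\"ahler form for all small $m>0$ and all $L\geq2$.

By Lemma \ref{l:model}, the function $\sqrt m\,g_L$ is Lipschitz for $\omega'$ with an absolute constant. Hence the $\omega'$-ball $B(0,r)$ of radius $r:=c\sqrt{mL}$ is contained in $\{|z|<e^{-L}\}$, for a small absolute constant $c>0$. For large $L$, the form $\theta$ vanishes on this set and we get $\mu(B(0,r))\leq m^n$.

For (b), take $m=e^{-4L}$. Then $\omega'\lesssim\omega$, so the hypothesis holds uniformly by \eqref{e:Tian}. As $L\to\infty$, we have $r\to0$ and $m^n\asymp r^{2n}|\log r|^{-n}$.

For (a), take $m=L^{-p/n}$. On a fixed neighbourhood of $0$ where $\theta$ vanishes, $\mu$ has mass at most $L^{-p}$ and density $\lesssim e^{4nL}$. Elsewhere its density is uniformly bounded. By \eqref{e:Tian},
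$$\mu\{u<-t\}\lesssim e^{-\alpha_0t}+\min\big(L^{-p},e^{4nL-\alpha_0t}\big)\lesssim t^{-p}.$$
So (t3) holds uniformly in $L$. As $L\to\infty$, we have $r\to0$ and $m^n\asymp r^{2np/(p-n)}$. The proof is complete.
\endproof

\end{document}
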